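\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
{\bf Vacuum Energy, Fundamental Length and the Holographic Estimate\\
without Entropy Bounds or Energy Conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\begin{abstract}
The vacuum energy problem is considered for interacting quantum field
theories in which the fundamental length is the spacing of a spatial
lattice. It is proved that, for every quantum state of a closed flat
Universe of size $L$, the vacuum energy density exceeds the mean energy
density by at most $8\kappa M_P^2/L^2$, where $\kappa$ is an explicit
second moment of the couplings. No entropy bound, energy condition, mass
gap or weak coupling is assumed. The standard estimate of this generality
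is of order $M_P^3/L$, and the new order is optimal. As a consequence, the
upper limit on the vacuum energy obtained earlier from the
Fischler--Susskind conjecture and the positivity of the matter density
extends to arbitrary states of such quantum matter, with a correction that
cannot be removed.
\end{abstract}

\section{Introduction}
The energy of the vacuum is the quantity on which Quantum Field Theory
(QFT) and observation disagree most sharply. With a cut-off at the Planck
length $l_p=1/M_P$, field theory suggests a density of order $M_P^4$
\cite{Wein}, whereas the measured density is about $10^{-123}M_P^4$. The
small factor is close to the value at the Hubble scale of the parameter
\[
\alpha_x=l_p^2/x^2 .
\]

Shalyt-Margolin \cite{SM}, following Bal\'azs and Szapudi \cite{BS},
related this fact to quantum theory with a fundamental length. His argument
has two steps. First, the Fischler--Susskind conjecture \cite{FS} and
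horizon thermodynamics limit the mean energy density by
\begin{equation}\label{hol}
\rho\le\frac{3}{8\pi}\,\alpha_R M_P^4 ,
\end{equation}
where $R$ is the radius of the apparent horizon. Second, $\rho$ is written
as $\rho_M+\rho_{vac}$ and the matter density $\rho_M$ is taken to be
nonnegative, so that $\rho_{vac}$ obeys the same limit. It is also proposed
in \cite{SM} that, apart from a constant of order $M_P^4$, the vacuum
energy is a series in $\alpha$ beginning with $\alpha M_P^4$.

The conjecture can be avoided in the first step, since the Friedmann
equation gives (\ref{hol}) with equality \cite{BS}. The second step and the
series are statements about quantum fields, and they are not proved in
\cite{SM}. In a closed Universe the second step can fail, because the
Casimir effect makes $\rho_M$ negative. For a general interacting theory in
a Universe of size $L$, the standard estimate of this effect is
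$\alpha_L^{1/2}M_P^4$. At $L\sim R$ this is some 61 orders of magnitude
larger than (\ref{hol}).

In this paper it is shown that, for a closed flat Universe and a lattice
cut-off, locality alone gives
\[
\rho_{vac}\le\rho+\mathrm{const}\cdot\alpha_LM_P^4 .
\]
The result is stated in Section 3 and reduced there to a lemma, which is
proved in Section 4. Its optimality and its limitations are discussed in
the Notes.

\section{Vacuum Energy, Holography and Finite-Size Effects}
The scaling $M_P^2/L^2$ was obtained by Cohen, Kaplan and Nelson \cite{CKN}
by excluding the states of a box that would collapse to a black hole, and
by Thomas \cite{Thomas} from a holographic count of degrees of freedom. It
underlies the models of holographic dark energy \cite{Li,WWL}. Freidel,
Kowalski-Glikman, Leigh and Minic \cite{FKLM} have recently obtained a
radiatively stable cosmological constant at one loop by restricting the
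accessible phase space and imposing an entropy bound. In all these
approaches the restriction on the field theory is a postulate.

Terms of the same order occur in cut-off calculations of the Casimir energy
of the electromagnetic field in cosmological backgrounds \cite{WWL,Leon}.
These calculations concern free fields. In classical General Relativity the
cosmological constant is bounded by the inverse area of the cosmological
horizon \cite{BGH,MKNI}, but the proofs use vacuum equations or energy
conditions, which quantum fields violate.

For lattice Hamiltonians, the finite-size correction to the energy of a
free system is the error of a Riemann sum \cite{CV}. For conformally
invariant chains it is fixed by the central charge \cite{BCN}. For an
arbitrary interaction, the standard tool is to cut the system into blocks
and estimate the bonds that were cut \cite{And}. This gives a
surface-to-volume error, which is the term $\alpha_L^{1/2}M_P^4$ mentioned
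above. We know of no better published estimate for general interacting
theories in three dimensions.

One power of $L$ can be gained when a boundary condition is changed by a
continuous symmetry. The change is then spread over all bonds and costs
energy only in second order, as in the argument of Lieb, Schultz and Mattis
\cite{LSM}. Passing from a closed space to an infinite one is not a
symmetry operation. We shall see that it can nevertheless be spread in a
similar way.

\section{Fundamental Length, Closed Universe and Vacuum Energy}
Let space be a cubic lattice whose spacing is the fundamental length $l$.
Each site carries the same separable Hilbert space, graded by parity if
there are fermions. Link variables are assigned to the initial site of the
link. The Hamiltonian is translation invariant:
\begin{equation}\label{H}
H=\sum_x\Big[u(x)+\frac12\sum_j\big(v_j(x)+v_j(x)^\dagger\big)\Big].
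\end{equation}
We assume the following.

(a) The one-site operator $u$ is even, self-adjoint and bounded below, with
compact resolvent. It may include a bare cosmological constant.

(b) Each $v_j$ is an even product of bounded one-site operators of definite
parity. It is supported on a finite set of two or more sites. Let
$r_{j\mu}$ be the extension of this set along the axis $\mu$, in lattice
units. Then
\begin{equation}\label{kappa}
\kappa=\frac{l_p^2}{l}\sum_{\mu=1}^3\sum_j\|v_j\|\,r_{j\mu}^2<\infty .
\end{equation}

(c) Physical states may be subject to a Gauss law $g\Psi=\Psi$. Here $g$
runs over a translation-invariant family of operators of extension at most
1, each a product of even one-site unitaries commuting with $u$. The sum of
the terms of $H$ with any given support commutes with every $g$.

This class contains all spin and fermion systems with finitely many states
per site and interactions of finite range, and the Kogut--Susskind gauge
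theories with fermions \cite{KS} at any coupling. Nonlocal deformations are
allowed as long as (\ref{kappa}) holds. Unbounded scalar fields are treated
in Note III. If $l\sim l_p$ and the couplings are of short range and of
order $M_P$, then $\kappa$ is of order unity.

The vacuum energy density $\rho_{vac}$ is defined as the infimum of the
energy per unit volume over the translation-invariant physical states of
the infinite lattice. A closed flat Universe is a periodic lattice of
$N_1\times N_2\times N_3$ sites with $N_\mu\ge3$, and its size is
$L=l\min_\mu N_\mu$. Fermions may be periodic or antiperiodic. A term with
$r_{j\mu}\ge N_\mu/2$ for some $\mu$ is called long. On the periodic
lattice it may be omitted or replaced by any operator of no greater norm.

Put $w(x)=2$ for $x\ge1/2$, and
\begin{equation}\label{w}
w(x)=\frac{2t}{1+\sqrt{1-t^2}},\qquad t=\tan^2\frac{\pi x}{2},
\qquad 0\le x\le\frac12 .
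\end{equation}
This function is continuous and nondecreasing. It satisfies $w(x)\le8x^2$,
and $w(x)/x^2\to\pi^2/4$ as $x\to0$.

\medskip\noindent
{\bf Theorem.} {\it Let $\rho=\langle H\rangle/(N_1N_2N_3l^3)$ be the mean
energy density in any physical state of a closed flat Universe. Then
\begin{equation}\label{main}
\rho_{vac}-\rho\ \le\ \frac1{l^3}\sum_{\mu,j}\|v_j\|\,
w\Big(\frac{r_{j\mu}}{N_\mu}\Big)\ \le\ 8\kappa\,\alpha_LM_P^4 .
\end{equation}
As $L\to\infty$, the factor $8$ may be replaced by $\pi^2/4+o(1)$.}
\medskip

Suppose now that $\rho$ obeys (\ref{hol}). This holds, with no entropy
conjecture, if $\rho$ is the source in the Friedmann equation
$R^{-2}=8\pi l_p^2\rho/3$. The Theorem then gives
\begin{equation}\label{cosm}
\rho_{vac}\le\Big(\frac{3}{8\pi}\,\alpha_R+8\kappa\,\alpha_L\Big)M_P^4 ,
\end{equation}
whatever the sign of $\rho_M$. The limit of \cite{SM} is recovered as
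$L\to\infty$. If the horizon fits into the Universe, that is $L\ge2R$, the
right-hand side is at most $\big(\frac{3}{8\pi}+2\kappa\big)\alpha_RM_P^4$.

The proof rests on the following statement, which converts a vector on a
ring into a state of the infinite chain covering that ring.

\medskip\noindent
{\bf Lemma.} {\it Let $\Psi$ be a unit vector in a product
${\cal H}_1\otimes\dots\otimes{\cal H}_m$ of finite-dimensional spaces,
with indices taken modulo $m\ge3$. Let $1/m<\eps<1/2$. There exist a vector
$\Xi$ with $\langle\Psi|\Xi\rangle=1$ and an $m$-periodic state $\omega$ of
the infinite chain with the following properties. For every product
$O=O_k\otimes\dots\otimes O_{k+r}$ with $r\eps<1/2$, the operator
$h=(O+O^\dagger)/2$ satisfies
\begin{equation}\label{lem}
\big|\omega(h)-\Re\langle\Psi|h|\Xi\rangle\big|\le\|O\|\,w(r\eps).
\end{equation}
If such a product is unitary and $O\Psi=\Psi$, then $\omega(O)=1$.}
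\medskip

The bound (\ref{lem}) holds term by term and does not involve the
dimensions of the spaces ${\cal H}_k$. This allows us to take an entire
two-dimensional layer of the Universe as one site of the ring.

\medskip\noindent
{\it Proof of the Theorem.} Omitting a long term changes each of $\rho$ and
$\rho_{vac}$ by at most $\|v_j\|/l^3$. This is covered by the value $w=2$
in (\ref{main}), so we may assume that there are no long terms.

We may also assume that the site space is finite-dimensional. Indeed,
compress all one-site operators by a finite-rank spectral projection $P$ of
$u$. Conditions (a)--(c) are preserved and no norm increases. Every state
of the compressed theory is a state of the original one with the same
energy. As $P\to1$, the projections of a physical vector of finite energy
remain physical and converge to it in norm and in energy. Hence
(\ref{main}) for the compressed theories implies (\ref{main}) in general.

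By a box we mean a finite lattice which is periodic in some directions and
open in the others, together with those terms and constraints that fit into
it. Take a box with $V$ sites that is periodic in the direction $\mu$. Let
$\Psi$ be its lowest physical state. By (c) it is an eigenvector,
$H\Psi=E\Psi$. Apply the Lemma to the $m=N_\mu$ layers orthogonal to the
axis $\mu$, with $\eps$ so close to $1/m$ that $r\eps<1/2$ for all integers
$r<m/2$. Since
\[
\langle\Psi|H|\Xi\rangle=E
\]
and $w(0)=0$, summation of (\ref{lem}) over the terms of $H$ shows that the
energy of $\omega$ per period is at most
\begin{equation}\label{period}
E+V\sum_j\|v_j\|\,w(r_{j\mu}\eps).
\end{equation}
By the last part of the Lemma, $\omega$ satisfies the Gauss law. Its
restriction to $n$ periods is therefore a physical state of a box that is
open in the direction $\mu$. The energy of this state is at most $n$ times
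(\ref{period}), plus a boundary term independent of $n$.

If there are fermions, we choose $\Psi$ of definite parity and first make a
Jordan--Wigner transformation along the axis $\mu$. Each $v_j(x)$ becomes
an ordinary tensor product over the layers that it spans, with the same
norm. A term crossing the seam between the layers $m$ and $1$ acquires a
factor $\chi^q$. Here $q$ is the parity of its part on either side of the
seam, and $\chi=\pm1$ is fixed by the parity of $\Psi$ and the boundary
condition. If $\chi=-1$, these factors are removed in the open box by
conjugating with the parity of every second period, which leaves the other
terms and the constraints unchanged. So the same conclusion holds.

We now open the three directions in turn. Each time we start from the
lowest physical state of the current box, and take $\eps$ close to
$1/N_\mu$ and $n$ large. This gives open boxes with arbitrarily large sides
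whose lowest energy per site exceeds
\[
l^3\rho+\sum_{\mu,j}\|v_j\|\,w(r_{j\mu}/N_\mu)
\]
by an arbitrarily small amount at most. Average the expectation of each
local observable over its translates inside the box, and pass to a
convergent subsequence. The limit is a translation-invariant physical state
whose energy per site is at most the last expression. This proves the first
inequality in (\ref{main}). The second follows from $w(x)\le8x^2$, and the
asymptotic constant follows by dominated convergence. \hfill$\Box$

\section{Fractional Powers of Density Matrices and Unrolling of a Ring}
In this Section the Lemma is proved. The guiding picture is that a circle
is a line bent through the angle $2\pi$. As with corner transfer matrices
\cite{Baxter}, a power $\sigma^\eps$ of the density matrix of a half-line
plays the role of a wedge of angle $2\pi\eps$. We insert one thin wedge at
every bond. The proof does not depend on this picture.

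The state $\omega$ will have the form introduced in \cite{FNW}. The
variational problem below is related to the tracial norms of \cite{Blecher}
and to the interpolation between row and column spaces of \cite{Pisier}.
The estimate in Step 4 is of the type proved by Araki \cite{Araki}. We
write $\|X\|_p=(\Tr|X|^p)^{1/p}$. We use H\"older's inequality, duality,
and the strict convexity of these norms for $1<p<\infty$ \cite{Simon}.

\medskip\noindent
{\it Step 1. The variational problem.} Let $s$ label an orthonormal basis
of ${\cal H}_k$. Consider operators $A_k^s$ and $X_k$ on $\ell^2$ such that
\begin{equation}\label{adm}
\sum_sA_k^{s\dagger}A_k^s\le1,\qquad\|X_k\|_{1/\eps}\le1 ,
\end{equation}
and form the vector
\[
\Xi_0=\sum_{s_1,\dots,s_m}
\Tr\big(A_1^{s_1}X_1A_2^{s_2}X_2\cdots A_m^{s_m}X_m\big)\,
|s_1\dots s_m\rangle .
\]
The traces exist and are bounded by 1, because $m\eps>1$. Let $f$ be the
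supremum of $|\langle\Psi|\Xi_0\rangle|$. Operators of rank one give all
product vectors, so $f>0$.

The supremum is attained. Take the singular value decomposition of $X_k$
and absorb its partial isometries into the neighbouring $A$'s. We may then
assume that $X_k=\sigma_k^\eps$, where $\sigma_k\ge0$ is diagonal with
nonincreasing entries and $\Tr\sigma_k\le1$. The $a$-th entry is at most
$1/a$, and $\sum_aa^{-m\eps}<\infty$. Hence, along a subsequence of a
maximizing sequence, $\sigma_k^{\eps/2}$ converges in $\|\cdot\|_{2m}$ and
$A_k^s$ converges weakly. The factors
$\sigma_{k-1}^{\eps/2}A_k^s\sigma_k^{\eps/2}$ then converge in
$\|\cdot\|_m$, and the traces converge. The limit satisfies (\ref{adm}).

Fix a maximizer, with its phase chosen so that
$\langle\Psi|\Xi_0\rangle=f$, and put $\Xi=\Xi_0/f$. By homogeneity,
$\Tr\sigma_k=1$. Let ${\cal V}_k$ be the support of $\sigma_k$. We compress
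$A_k^s$ to an operator from ${\cal V}_k$ to ${\cal V}_{k-1}$, which does
not change $\Xi$. The column with entries $A_k^s$ is denoted by
$A_k:{\cal V}_k\to{\cal V}_{k-1}\otimes{\cal H}_k$. Any separable spaces
may be used for competitors, since they embed in $\ell^2$.

\medskip\noindent
{\it Step 2. The state $\omega$.} Collect all factors other than
$A_k^{s_k}\sigma_k^\eps$ into
\[
Q_k^{s_k}=\frac1f\sum_{s_i,\ i\ne k}\overline{\Psi(s_1,\dots,s_m)}\,
A_{k+1}^{s_{k+1}}\sigma_{k+1}^\eps\cdots A_{k-1}^{s_{k-1}}\sigma_{k-1}^\eps ,
\]
where the product runs around the ring. Let $Q_k$ be the row with these
entries. By polar decomposition, every column $Y$ with
$\|Y\|_{1/\eps}\le1$ may replace $Y_0=A_k\sigma_k^\eps$. Therefore
\[
|\Tr Q_kY|\le\|Y\|_{1/\eps},\qquad\Tr Q_kY_0=1,\qquad\|Y_0\|_{1/\eps}=1 .
\]
We have $0\le Y_0^\dagger Y_0\le\sigma_k^{2\eps}$, and both operators have
unit norm $\|\cdot\|_{1/(2\eps)}$. So does their mean, which lies between
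them. By strict convexity they coincide, and $A_k$ is an isometry.

The functional of unit norm taking the value 1 at $Y_0$ is unique, so
\begin{equation}\label{Q}
Q_k^s=\sigma_k^{1-\eps}A_k^{s\dagger}.
\end{equation}
The definition of $Q$ gives
$\sum_sA_k^s\sigma_k^\eps Q_k^s=\sum_sQ_{k-1}^sA_{k-1}^s\sigma_{k-1}^\eps$.
Substituting (\ref{Q}), we arrive at the two relations
\begin{equation}\label{can}
\sum_sA_k^{s\dagger}A_k^s=1,\qquad
\sum_sA_k^s\sigma_kA_k^{s\dagger}=\sigma_{k-1}.
\end{equation}

Continue all these operators periodically in $k$. For an operator $O$ on
the sites $k,\dots,n$ of the infinite chain, put
\begin{equation}\label{omega}
\omega(O)=\sum_{{\bf s},{\bf t}}\langle{\bf s}|O|{\bf t}\rangle
\Tr\big(\sigma_nA_n^{s_n\dagger}\cdots A_k^{s_k\dagger}
A_k^{t_k}\cdots A_n^{t_n}\big).
\end{equation}
This is the expectation of $1\otimes O$ in an isometric image of
$\sigma_n$, so it is positive and normalized. By (\ref{can}) it is
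unchanged when a site carrying the identity is added at either end. Thus
$\omega$ is a periodic state of the infinite chain.

We shall also need the operators
\[
C_k^s(\theta)=\sigma_{k-1}^{-\theta}A_k^s\sigma_k^{\theta},
\qquad0\le\Re\theta\le\tfrac12 ,
\]
defined by their matrix elements in the eigenbases of $\sigma_{k-1}$ and
$\sigma_k$. By (\ref{can}), the operators $B_k^s=C_k^s(1/2)$ satisfy
\begin{equation}\label{B}
\sum_sB_k^sB_k^{s\dagger}=1 .
\end{equation}
So $C_k^s(\theta)$ is a contraction on both edges of the strip. By the
three-lines theorem it is a contraction everywhere in the strip. Moreover,
\begin{equation}\label{move}
\sigma_{k-1}^\theta C_k^s(\theta)=A_k^s\sigma_k^\theta .
\end{equation}

\medskip\noindent
{\it Step 3. The rest of the ring as seen from an arc.} Fix $n$, and let
$k=n-r$ with $r\eps<1/2$. Put
\[
G_k^{s_k\dots s_n}=\frac1f\sum\overline{\Psi(s_1,\dots,s_m)}\,
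\sigma_n^\eps A_{n+1}^{s_{n+1}}\sigma_{n+1}^\eps\cdots
A_{k-1}^{s_{k-1}}\sigma_{k-1}^\eps ,
\]
where the sum is over the indices outside the arc $k,\dots,n$. For $O$
supported on this arc,
\begin{equation}\label{mixed}
\langle\Psi|O|\Xi\rangle=\sum_{{\bf s},{\bf t}}
\langle{\bf s}|O|{\bf t}\rangle
\Tr\big(G_k^{\bf s}A_k^{t_k}\sigma_k^\eps\cdots\sigma_{n-1}^\eps A_n^{t_n}\big).
\end{equation}
Write $\theta_i=(n-i)\eps$. We claim that
\begin{equation}\label{G}
G_k^{\bf s}=\sigma_n^{1/2}\,C_n^{s_n}(\tfrac12-\theta_n)^\dagger\cdots
C_k^{s_k}(\tfrac12-\theta_k)^\dagger\,\sigma_{k-1}^{1/2-r\eps}.
\end{equation}
For $r=0$ this follows from (\ref{Q}) and (\ref{move}). Let $r\ge1$, fix
${\bf s}'=(s_{k+1},\dots,s_n)$, and let $G$ be the row with entries
$G_k^{t{\bf s}'}$. We first show that
\begin{equation}\label{ker}
G=GA_kA_k^\dagger .
\end{equation}

Take a unit vector $\xi=(\xi^t)$ orthogonal to the range of $A_k$, and a
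unit vector $\eta\in{\cal V}_n$. Add a new orthogonal unit vector $e$ to
each of the spaces ${\cal V}_k,\dots,{\cal V}_{n-1}$. For $\gamma>0$ define
\begin{align*}
\tilde\sigma_i&=(1+\gamma)^{-1}\big(\sigma_i+\gamma|e\rangle\langle e|\big),
&&k\le i<n,\\
\tilde A_k^t&=A_k^t+|\xi^t\rangle\langle e|,\\
\tilde A_i^t&=A_i^t+\delta_{ts_i}|e\rangle\langle e|,&&k<i<n,\\
\tilde A_n^t&=(1+\gamma)^{-1/2}
\big(A_n^t+\gamma^{1/2}\delta_{ts_n}|e\rangle\langle\eta|\big).
\end{align*}
These operators satisfy (\ref{adm}). The overlap of the new vector with
$\Psi$ is
\[
f\,(1+\gamma)^{-r\eps-1/2}
\Big(1+\gamma^{\,r\eps+1/2}\langle\eta|G|\xi\rangle\Big).
\]
Since $r\eps+1/2<1$, this exceeds $f$ for small $\gamma$ and a suitable
phase of $\eta$, unless $\langle\eta|G|\xi\rangle=0$. This proves
(\ref{ker}).

By definition, $GA_k\sigma_k^\eps=G_{k+1}^{{\bf s}'}$. By induction, the
right-hand side is $D\sigma_k^{1/2-(r-1)\eps}$, where $D$ is the product in
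(\ref{G}) without its last two factors. The range of $\sigma_k^\eps$ is
dense, so $GA_k=D\sigma_k^{1/2-r\eps}$. Now (\ref{ker}) gives
$G_k^{t{\bf s}'}=D\sigma_k^{1/2-r\eps}A_k^{t\dagger}$, and (\ref{move})
turns this into (\ref{G}).

\medskip\noindent
{\it Step 4. Analytic interpolation.} Let $O=O_k\otimes\dots\otimes O_n$.
Define maps from the Hilbert--Schmidt operators on ${\cal V}_{i-1}$ to
those on ${\cal V}_i$ by
\[
T_i(\theta)Y=\sum_{s,t}\langle s|O_i|t\rangle\,
C_i^s(\tfrac12-\bar\theta)^\dagger\,Y\,C_i^t(\theta),
\qquad0\le\Re\theta\le\tfrac12 .
\]
They are uniformly bounded, and their matrix elements in the eigenbases are
exponentials in $\theta$. Hence they are analytic inside the strip and
weakly continuous up to its edges. For real $y$ we have
\begin{equation}\label{cov}
T_i(\theta+{\rm i}y)=U_i(-y)\,T_i(\theta)\,U_{i-1}(y),\qquad
U_i(y)Y=\sigma_i^{{\rm i}y}Y\sigma_i^{-{\rm i}y}.
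\end{equation}
The maps $U_i(y)$ are unitary and fix $\sigma_i^{1/2}$.

For a Hilbert--Schmidt operator $W$ on ${\cal V}_i$,
\begin{equation}\label{edges}
\begin{aligned}
\Tr\big(W\,T_i(0)Y\big)&=\sum_{s,t}\langle s|O_i|t\rangle
\Tr\big[(B_i^{s\dagger}Y)(A_i^tW)\big],\\
\Tr\big(W\,T_i(\tfrac12)Y\big)&=\sum_{s,t}\langle s|O_i|t\rangle
\Tr\big[(WA_i^{s\dagger})(YB_i^t)\big].
\end{aligned}
\end{equation}
By the Cauchy--Schwarz inequality, (\ref{can}) and (\ref{B}), both
expressions are bounded in modulus by $\|O_i\|\,\|Y\|_2\|W\|_2$. From
(\ref{cov}) and the three-lines theorem we obtain
$\|T_i(\theta)\|\le\|O_i\|$ throughout the strip. Consequently the function
\[
\Phi(\zeta_k,\dots,\zeta_n)=
\Tr\big[\sigma_n^{1/2}\,T_n(\zeta_n)\cdots T_k(\zeta_k)\,\sigma_{k-1}^{1/2}\big]
\]
is bounded in modulus by $\|O\|$.

Repeated use of (\ref{move}) gives
\begin{align*}
A_k^{t_k}\sigma_k^\eps\cdots\sigma_{n-1}^\eps A_n^{t_n}
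&=\sigma_{k-1}^{r\eps}\,C_k^{t_k}(\theta_k)\cdots C_n^{t_n}(\theta_n),\\
A_k^{t_k}\cdots A_n^{t_n}\sigma_n^{1/4}
&=\sigma_{k-1}^{1/4}\,C_k^{t_k}(\tfrac14)\cdots C_n^{t_n}(\tfrac14).
\end{align*}
Together with (\ref{mixed}), (\ref{G}) and (\ref{omega}), these identities
show that
\[
\Phi(\theta_k,\dots,\theta_n)=\langle\Psi|O|\Xi\rangle,\qquad
\Phi(\tfrac14,\dots,\tfrac14)=\omega(O).
\]
The function $c\mapsto\Phi(\theta_k+c,\dots,\theta_n+c)$ is analytic for
$0<\Re c<1/2-r\eps$. By (\ref{cov}) it is constant on vertical lines, so it
is constant. It is continuous at $c=0$, where only $T_n$ reaches the edge
of its strip.

Let $\Gamma_O(z)$ be the value of $\Phi$ at
\[
\zeta_i=\frac14+\Big(\frac{n-i}{r}-\frac12\Big)z ,
\]
with $\zeta_n=1/4$ if $r=0$. This function is analytic for $|\Re z|<1/2$.
Taking $c=1/4-r\eps/2$ above, we find
\begin{equation}\label{Gamma}
|\Gamma_O(z)|\le\|O\|,\qquad\Gamma_O(0)=\omega(O),\qquad
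\Gamma_O(r\eps)=\langle\Psi|O|\Xi\rangle .
\end{equation}
Taking the adjoint of $T_i(\theta)Y$ replaces $O_i$, $\theta$, $Y$ by
$O_i^\dagger$, $1/2-\bar\theta$, $Y^\dagger$. Hence
\begin{equation}\label{real}
\Gamma_{O^\dagger}(z)=\overline{\Gamma_O(-\bar z)} .
\end{equation}

\medskip\noindent
{\it Step 5. The error is of second order.} If $O$ is unitary and
$O\Psi=\Psi$, then $\Gamma_O(r\eps)=1=\|O\|$. By the maximum principle
$\Gamma_O$ is constant, and $\omega(O)=1$.

To prove (\ref{lem}), normalize $\|O\|=1$ and put
$F=(\Gamma_O+\Gamma_{O^\dagger})/2$. By (\ref{real}), the even part of $F$
equals $\Re F$ on the real axis. The odd map $z\mapsto\tan(\pi z/2)$ takes
the strip $|\Re z|<1/2$ conformally onto the unit disc. So the even part of
$F$ has the form $\varphi(\tan^2(\pi z/2))$, where $\varphi$ is analytic in
the disc and $|\varphi|\le1$.

Let $t=\tan^2(\pi r\eps/2)$. By (\ref{Gamma}), the real numbers
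$a=\varphi(0)$ and $b=\varphi(t)$ are $\omega(h)$ and
$\Re\langle\Psi|h|\Xi\rangle$. The Schwarz--Pick lemma gives
\[
|a-b|\le t(1-ab)\le t\Big(1+\frac{|a-b|^2}{4}\Big).
\]
Since $|a-b|\le2$ and $t<1$, it follows that
$|a-b|\le2t/(1+\sqrt{1-t^2})=w(r\eps)$. \hfill$\Box$

\section{Notes}
I. The order $\alpha_L$ in (\ref{main}) cannot be improved. Place three
spins with Pauli matrices $\tau_\mu$ at each site, and take
\[
u=-J\sum_\mu\tau_\mu^x,\qquad
v_\mu(x)=-J\,\tau_\mu^z(x)\,\tau_\mu^z(x+e_\mu),\qquad J>0,
\]
so that $\kappa=3Jl_p^2/l$. The system consists of critical Ising chains.
Their free-fermion solution \cite{LSM,Pfeuty} gives, for a ring of $N$
sites, the lowest energy
\[
-2J\sum_{n=0}^{N-1}\sin\frac{(2n+1)\pi}{2N}=-\frac{2J}{\sin(\pi/2N)}
\le-\frac{4JN}{\pi}-\frac{\pi J}{6N}.
\]
The energy per site of the infinite chain is $-4J/\pi$. In the lowest state
of a cubic Universe we therefore have
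\[
\rho_{vac}-\rho\ge\frac{\pi}{6}\,\kappa\,\alpha_LM_P^4 .
\]
So the best asymptotic constant lies between $\pi/6$ and $\pi^2/4$. By
adding a constant to $u$ one can make this state satisfy (\ref{hol}) with
equality. The term with $\alpha_L$ in (\ref{cosm}) is thus necessary.

\medskip\noindent
II. The Theorem also justifies the leading order of the series proposed in
\cite{SM}, with $L$ as the infrared scale. Consider a theory of finite
range without constraints. Suppose that for each axis
$\Tr e^{-\beta H}=\Tr{\cal T}_\mu^{N_\mu}$, where the transfer operator
${\cal T}_\mu$ is self-adjoint and independent of $N_\mu$. This is the
usual situation under reflection positivity \cite{FILS}.

For even $N_\mu$ we have
$\Tr{\cal T}_\mu^{nN_\mu}\le(\Tr{\cal T}_\mu^{N_\mu})^n$. Letting
$\beta\to\infty$, we see that multiplying a side by $n$ does not lower the
ground state energy density $\rho_0$. The upper limit of $\rho_0$ for large
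sides is at most $\rho_{vac}$, since restrictions of translation-invariant
states can serve as trial states. Hence, for even sides,
\[
0\le\rho_{vac}-\rho_0\le8\kappa\,\alpha_LM_P^4 .
\]
The whole size-dependent part of the vacuum energy is then at most of
holographic order. No entropy bound is involved: the estimate survives the
addition of a free spin at every site, which makes the ground state entropy
proportional to the volume.

The left inequality needs some hypothesis. Classical antiferromagnetic
Ising chains of odd length have one frustrated bond per ring, which gives
$\rho_0-\rho_{vac}\sim\alpha_L^{1/2}M_P^4$.

\medskip\noindent
III. Let $\phi$ be an unbounded real scalar field, neutral under the gauge
group. Add to (\ref{H}) finitely many terms $c_j\phi(x)\phi(x+d_j)$, none
of them long. Assume that $u-\lambda\phi^2$ is bounded below for every
$\lambda$, as it is for a quartic potential.

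Consider the compressed theory and a product
$O=\phi_k\otimes1\otimes\dots\otimes1\otimes\phi_n$. In (\ref{edges}) take
$Y=\sigma_{k-1}^{1/2}$ for $i=k$, and $W=\sigma_n^{1/2}$ for $i=n$. Before
using the Cauchy--Schwarz inequality, sum the matrix of $\phi$ into the
factor containing $\sigma^{1/2}$. By (\ref{move}) and (\ref{omega}), the
squared norm of this factor is $\omega(\phi_i^2)$. The three-lines theorem
now gives
\[
|\Gamma_O|\le\omega(\phi_k^2)^{1/2}\omega(\phi_n^2)^{1/2}
\le\tfrac12\,\omega(\phi_k^2+\phi_n^2),
\]
and this quantity replaces $\|O\|$ in (\ref{lem}).

Since $(P\phi P)^2\le P\phi^2P$, the resulting error is absorbed at each
unrolling into a shift of the mass. So (\ref{main}) holds with $\rho_{vac}$
replaced by the vacuum density $\rho_{vac}(\lambda)$ of the theory with
one-site term $u-\lambda\phi^2$, for any
$\lambda>8(l/L)^2\sum_j|c_j||d_j|^2$. The function $\rho_{vac}(\lambda)$ is
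finite and concave, hence locally Lipschitz. Once again
$\rho_{vac}\le\rho+O(\alpha_L)M_P^4$.

\medskip\noindent
IV. The fundamental length has been realized here by a lattice in flat
space. Curved spatial sections, and the particular deformation
$QFT^\alpha$ of \cite{SM}, are not covered. As in \cite{SM,BS}, the radius
$R$ in (\ref{cosm}) is taken from observation. A constant added to $u$
shifts $\rho$ and $\rho_{vac}$ equally, so the Theorem does not explain why
the Universe is large, and it does not predict the value of the
cosmological constant. It proves that no state of any theory in this class
can conceal a vacuum energy density of more than holographic order.

\end{document}
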